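\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
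\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Joint eigenspaces and effective multiplicity one]{Joint eigenspaces of few Hecke operators and a logarithmic saving in effective multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We improve two theorems of Jung and Lee on Maass--Hecke cuspforms on $\PGL_2(\Z)\backslash\mathbb H$. First, among the forms with eigenparameter in $[T,T+1]$, a joint eigenspace of the Hecke operators $T_p$ with $p<(\log T)^\alpha$ has dimension $O(T^{\theta+\eps})$, with $\theta=\min\{\frac{\alpha}{2\alpha-1},\frac3\alpha\}$ in place of $\frac4\alpha$. This saves a power of $T$ for every $\alpha>1$. The exponent is at most $\frac1\alpha$ unless the common eigenvalues are abnormally small.

Second, a form with eigenparameter $t$ is determined by $t$ and its Hecke eigenvalues at the primes $p\ll t(\log\log t)^3/\log t$. The previous range was $o(t)$. The proof uses a sieve and an uncertainty principle instead of quantum unique ergodicity, and it works unconditionally over every number field.
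\end{abstract}
\maketitle

\section{Introduction}

Let $\X=\PGL_2(\Z)\backslash\mathbb H$. A Maass--Hecke cuspform $\phi$ on $\X$ has a Laplace eigenvalue $\frac14+t_\phi^2$, with eigenparameter $t_\phi>0$, and real Hecke eigenvalues $\lambda_\phi(n)$, normalized so that the Ramanujan conjecture reads $|\lambda_\phi(p)|\le2$. We identify proportional forms, and write $\cA(T)$ for the set of forms with $t_\phi\in[T,T+1]$. This set has $O(T)$ elements.

The full sequence of Hecke eigenvalues determines $\phi$. Jung and Lee \cite[Theorems 1.1 and 1.4]{JL} studied how much is determined by an initial segment, and proved the following.
\begin{enumerate}
\item In the span of $\cA(T)$, a joint eigenspace of the $T_p$ with $p<(\log T)^\alpha$ has dimension $O(T^{\frac4\alpha+\eps})$. This is nontrivial when $\alpha>4$.
\item For fixed $\eta>0$ and large $t$, a form with eigenparameter $t$ is determined by $t$ and the $\lambda_\phi(n)$ with $n<\eta t$.
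\end{enumerate}
The first statement is a spectral version of the problem of Linnik treated by Duke and Kowalski \cite{DK}. We lower its exponent for every $\alpha>1$, and we need only approximate agreement of the eigenvalues. Put
\[
\theta(\alpha)=\min\Big\{\frac{\alpha}{2\alpha-1},\frac3\alpha\Big\},\qquad
\theta_0(\alpha)=\min\Big\{\frac{\alpha}{3\alpha-2},\frac1\alpha\Big\}.
\]

\begin{theorem}\label{thm:linnik}
Fix $\alpha>1$. Uniformly in the real numbers $c_p$,
\[
\#\big\{\phi\in\cA(T):\ |\lambda_\phi(p)-c_p|\le\tfrac12\ \text{ for all } p<(\log T)^\alpha\big\}\ll_{\alpha,\eps}T^{\theta(\alpha)+\eps}.
\]
In particular, every joint eigenspace of the $T_p$ with $p<(\log T)^\alpha$ in the span of $\cA(T)$ has dimension $O(T^{\theta(\alpha)+\eps})$.
\end{theorem}

\begin{remark}
Two further exponents can be extracted from known large sieve inequalities by the argument of \cite{DK}. The inequality of Pascadi and Thorner \cite[Theorem 1.1]{PT}, applied to the eigenspace itself, gives $\frac3{\alpha-1}$. Young's inequality for symmetric squares \cite{Y23}, at length $T^{1/2}$, gives $\frac{\alpha+1}{2\alpha}$. For every $\alpha>1$, $\theta(\alpha)$ is strictly smaller than both.
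\end{remark}

\begin{remark}
The threshold $\alpha=1$ for a power saving in the first assertion is sharp. Since $|\lambda_\phi(p)|\le2\sqrt p$, the eigenvalue vectors lie in $\exp(O((\log T)^\alpha))$ unit cubes. If $\alpha<1$, Weyl's law shows that for arbitrarily large $T$ one cube contains $T^{1-o(1)}$ forms.
\end{remark}

Only one kind of eigenspace needs the exponent $\theta(\alpha)$. Call $\phi\in\cA(T)$, or the eigenspace containing it, \emph{degenerate} if the mean of $\lambda_\phi(p)^2$ over $p<(\log T)^\alpha$ is less than $\frac12$. The Sato--Tate value of this mean is $1$.

\begin{theorem}\label{thm:refined}
Fix $\alpha>1$, and let $V$ run over the joint eigenspaces in Theorem \ref{thm:linnik}.
\begin{enumerate}
\item The dimensions of the degenerate $V$ add up to $O(T^{\theta(\alpha)+\eps})$.
\item Every other $V$ has dimension $O(T^{\theta_0(\alpha)+\eps})$.
\item We have $\sum_V(\dim V)^2\ll T^{1+\frac1{2\alpha-1}+\eps}$.
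\item The dimensions of all $V$ with $\dim V\ge2$ add up to $O(T^{\frac5\alpha+\eps})$.
\end{enumerate}
\end{theorem}

Linnik's argument with an optimal large sieve would give the exponent $\frac1\alpha$, and for nondegenerate eigenspaces that exponent can also be obtained from \cite{Jut}. Part (2) goes below it for $1<\alpha<2$, and part (3) goes below it on average for all $\alpha>1$. We have not been able to reach $\frac1\alpha$ for the degenerate eigenspaces.

We turn to the second statement of Jung and Lee, which sharpened the range $n\ll t$ of Huntley \cite{Hun}. Its proof rests on the classification of quantum limits in \cite{BL} and gives no rate. We save almost a full logarithm.

\begin{theorem}\label{thm:multone}
There is an absolute constant $C$ such that the following holds for all sufficiently large $t$. If two Maass--Hecke cuspforms $\phi_1,\phi_2$ on $\X$ have eigenparameter $t$, and
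\[
\lambda_{\phi_1}(p)=\lambda_{\phi_2}(p)\qquad\text{for all primes } p\le C\,\frac{t(\log\log t)^3}{\log t},
\]
then $\phi_1$ and $\phi_2$ are proportional.
\end{theorem}

Quantum unique ergodicity for a single Maass--Hecke cuspform is now known with a logarithmic rate, by independent work of Huang, Thorner and Zenz; see \cite{Hua}, where the rate is $(\log t)^{-1/50}$. We do not use it. Under the Grand Riemann Hypothesis the primes $p\ll(\log t)^2$ suffice in Theorem \ref{thm:multone} \cite{Sar}. Our method does not save a power of $t$.

\subsection{Generalization to number fields}

Let $F$ be a number field of degree $d$ with ad\`ele ring $\A$. Spherical representations and their archimedean parameters $t_v$ are recalled in \S\ref{ss:F}.

\begin{theorem}\label{thm:multoneF}
There is a constant $C=C(F)$ such that the following holds for all sufficiently large $t$. Let $\pi_1,\pi_2$ be spherical cuspidal representations of $\PGL_2(\A)$ with the same archimedean components, and suppose that $1\le t_v\le t$ for all $v\mid\infty$. If
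\[
\lambda_{\pi_1}(\fp)=\lambda_{\pi_2}(\fp)\qquad\text{whenever } N\fp\le C\,\frac{t^d(\log\log t)^{2d+1}}{\log t},
\]
then $\pi_1\cong\pi_2$.
\end{theorem}

Theorem \ref{thm:multone} is the case $F=\Q$. For general $F$, the proof of \cite[Theorem 1.7]{JL} treats the range $N\fp\le\eta t^d$ (the printed statement has $\eta t$), and it assumes a conjecture on quantum limits \cite[Conjecture 4.3]{JL}. Theorem \ref{thm:multoneF} shortens that range and removes the conjecture.

\subsection{Sketch proofs}

\subsubsection{Large values of sums over small primes}
As in \cite{DK,JL}, the relation $\lambda(p^2)=\lambda(p)^2-1$ reduces Theorem \ref{thm:linnik} to counting the forms for which a sum $\sum x_p\lambda_\phi(p)$ or $\sum x_p\lambda_\phi(p^2)$ is large. For small $\alpha$ we take a high moment with a trace formula, in the manner of \cite{LW}. The integers that occur are so sparse that termwise estimation is better than the known large sieves.

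For large $\alpha$ we study the norm $D(N)$ of the matrix $\big(\sum_{n\le N}\lambda_{\pi\times\pi'}(n)\big)_{\pi,\pi'}$, indexed by the representations being counted. This matrix is positive semidefinite, a fact exploited in \cite{LP,PT}. Let the Rankin--Selberg conductors be at most $Q^2$. As in Young's work \cite{Y21}, the functional equation gives roughly
\[
D(QR)\ll QR+R\,D(Q/R).
\]
On the other hand, the common bias at small primes forces $D(QR)\gg R^{2-2/\alpha}D(Q/R)$. For $\alpha>2$ the dual term can therefore be absorbed, and $D(N)$ has its optimal size $N$ as soon as $N$ slightly exceeds $Q$. The general large sieve needs $N$ to exceed $Q$ times the size of the family. Playing a functional equation against the insertion of an extra prime factor is an idea from Heath-Brown's quadratic large sieve \cite{HB}.

\subsubsection{Sparse coefficients and multiplicity one}
As in \cite{JL}, we consider $f=\phi_1-\phi_2$. If the Hecke eigenvalues agree up to $t/Y$, then $f$ is exponentially small above height $Y$. By modularity, its Fourier series at height about $1/Y$ is negligible on an interval of length about $1/Y$. An uncertainty principle shows that the coefficients of such a series must concentrate where their support has density roughly $1/Y$ or more.

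However, as in Vinogradov's work on the least nonresidue, the $n$-th coefficient vanishes unless $n$ has a prime factor above $t/Y$. In the relevant range these $n$ have density about $\log\log t/\log t$. If $Y$ is a little smaller than $\log t$, a sieve shows that dense clusters of them are too rare to carry the mass of $f$. Sieving shifted Fourier coefficients to control mass goes back to Holowinsky \cite{Hol}.

\section{Preliminaries}

We write $e(x)=e^{2\pi ix}$. The parameters $T$ and $t$ are always large.

\subsection{The Kuznetsov formula}

Let $h(u)=e^{-(u-T)^2}+e^{-(u+T)^2}$ and $\tau_{iu}(n)=\sum_{ab=n}(a/b)^{iu}$. For real $u$, the numbers $\tau_{iu}(n)$ are real and satisfy the Hecke relations. For a polynomial $\Psi$ in the Hecke eigenvalues $\lambda(n)$, put
\[
\langle\Psi\rangle=\sum_\phi\frac{2h(t_\phi)}{L(1,\sym^2\phi)}\Psi(\lambda_\phi)+\frac1\pi\int_\R\frac{h(u)}{|\zeta(1+2iu)|^2}\Psi(\tau_{iu})\,du,
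\]
where $\phi$ runs over the even and odd Maass--Hecke cuspforms of level one. This is integration against a positive measure. By \cite{Li}, the measure gives mass $\gg T^{-\eps}$ to each $\phi\in\cA(T)$. We need the following standard estimate.

\begin{lemma}\label{lem:kuz}
For $n\ge1$ we have $\langle\lambda(n)\rangle\ll_\eps\delta_{n,1}T+n^{1/4}(nT)^\eps$.
\end{lemma}

\begin{proof}
The Kuznetsov formula \cite[Chapter 16]{IK} gives
\[
\langle\lambda(n)\rangle=O(\delta_{n,1}T)+\sum_{c\ge1}\frac{S(n,1;c)}c\,\Phi\Big(\frac{4\pi\sqrt n}c\Big),\qquad
\Phi(x)=\frac{2i}\pi\int_\R J_{2iu}(x)\frac{uh(u)}{\cosh\pi u}\,du.
\]
For $u\ne0$, the function $j(s)=J_{2iu}(e^s)$ solves $j''+qj=0$ with $q=e^{2s}+4u^2$ increasing. Hence $|j|^2+|j'|^2/q$ decreases. Letting $s\to-\infty$ gives $|J_{2iu}(x)|^2\le2|\Gamma(1+2iu)|^{-2}$, and so $\Phi(x)\ll T^{1/2}$ for all $x>0$.

For $x\le T^{1-\eps}$, move the contour to $\Im u=-A$, with $A$ a large integer. Poisson's integral gives $J_\nu(x)\ll x^{\Re\nu}/|\Gamma(\nu+\frac12)|$ for $\Re\nu\ge0$. Thus the new integral is $O(x(x/T)^{2A-1})$, and the residues are $O(xT^{2A}e^{-T^2})$. It follows that $\Phi(x)\ll x/T$ in this range.

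With $c_0=4\pi\sqrt n\,T^{\eps-1}$, Weil's bound shows that the sum over $c$ is
\[
\ll T^{1/2}\sum_{c\le c_0}c^{-1/2+\eps}+\frac{\sqrt n}T\sum_{c>c_0}c^{-3/2+\eps}\ll n^{1/4}(nT)^\eps.\qedhere
\]
\end{proof}

\subsection{Cuspidal representations of \texorpdfstring{$\PGL_m$}{PGLm}}\label{ss:RS}

For $2\le m\le4$, let $\cF_m$ be the set of self-dual cuspidal representations of $\PGL_m(\A_\Q)$ that are unramified at every place and tempered at infinity. The archimedean parameters of $\pi\in\cF_m$ are $i\mu_1(\pi),\dots,i\mu_m(\pi)$, where the $\mu_a$ are real and are ordered so that $\mu_{m+1-a}=-\mu_a$. The sum $a_\pi(p^r)$ of the $r$-th powers of the Satake parameters at $p$ is real, and $a_\pi(p)=\lambda_\pi(p)$. For $\pi,\pi'\in\cF_m$ and $\Re s>1$,
\begin{equation}\label{e:RS}
L(s,\pi\times\pi')=\sum_{n\ge1}\frac{\lambda_{\pi\times\pi'}(n)}{n^s}=\exp\Big(\sum_{p}\sum_{r\ge1}\frac{a_\pi(p^r)a_{\pi'}(p^r)}{rp^{rs}}\Big).
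\end{equation}
The series converge absolutely, and $\lambda_{\pi\times\pi'}(n)\ll n^2$ uniformly. Put
\[
\nu_{ab}=\mu_a(\pi)+\mu_b(\pi'),\qquad C(\pi\times\pi')=\prod_{a,b}(1+|\nu_{ab}|).
\]
We use the following facts of Rankin--Selberg theory; see \cite[Chapter 5]{IK}. The function \eqref{e:RS} is entire, except for a simple pole at $s=1$ when $\pi=\pi'$, and it grows polynomially in vertical strips. With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, it satisfies
\begin{equation}\label{e:FE}
L(s,\pi\times\pi')=\gamma_{\pi,\pi'}(s)L(1-s,\pi\times\pi'),\qquad
\gamma_{\pi,\pi'}(s)=\prod_{a,b}\frac{\Gamma_\R(1-s-i\nu_{ab})}{\Gamma_\R(s+i\nu_{ab})}.
\end{equation}
By \cite{Li},
\begin{equation}\label{e:Li}
\Res_{s=1}L(s,\pi\times\pi)\ll_\eps C(\pi\times\pi)^\eps.
\end{equation}

A Maass--Hecke cuspform on $\X$ generates an element of $\cF_2$. Since its level is one, it is not dihedral and is not a twist of another such form. Hence $\sym^2\phi\in\cF_3$ by \cite{GJ}, and $\sym^2\phi$ determines $\phi$ by \cite[Theorem 4.1.2]{Ram}. For $\phi_1\ne\phi_2$, the tensor product lift $\phi_1\boxtimes\phi_2$ lies in $\cF_4$ by \cite[Theorem M]{Ram}. The exterior squares of its Satake classes are the Satake classes of $\sym^2\phi_1\boxplus\sym^2\phi_2$. By \cite{JS}, it therefore determines the unordered pair $\{\phi_1,\phi_2\}$.

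\subsection{Automorphic functions over a number field}\label{ss:F}

Here and in \S\ref{s:mult}, constants depend only on $F$. Let $\fd$ be the different, let $F_\infty=F\otimes\R$, and put $d_v=[F_v:\R]$ for $v\mid\infty$. Let $K$ be the standard maximal compact subgroup of $\PGL_2(\A)$, let $B$ be the upper triangular subgroup, and put $\X_F=\PGL_2(F)\backslash\PGL_2(\A)/K$. Write
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The height is $H(n(x)a(y)k)=\|y\|$ for $k\in K$, and it is left $B(F)$-invariant.

Fix finite id\`eles $\beta_j$ whose ideals $\fb_j$ represent the class group. For $x\in F_\infty$ and $y=(y_v)_{v\mid\infty}$ with $y_v>0$, put $g_j(x,y)=n(x)a(y\beta_j)$. Its image in $\X_F$ is unchanged when $x$ is translated by $\fb_j$. In these coordinates the invariant measure is a constant times $\prod_vy_v^{-d_v}\,dx\,d^\times y$, where $d^\times y=\prod_v dy_v/y_v$. By the unit theorem and strong approximation, every $g\in\PGL_2(\A)$ satisfies
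\begin{equation}\label{e:red}
g\in B(F)g_j(x,y)K\quad\text{for some $j,x,y$ with } y_v\asymp H(g)^{1/d}\text{ for all }v\mid\infty.
\end{equation}
By reduction theory, every point of $\X_F$ has a representative of height $\gg1$. The bottom row of $wn(x)a(y)$ is $(y,x)$, so
\begin{equation}\label{e:height}
H(wg_j(x,y))=N\fb_j\prod_{v\mid\infty}\Big(\frac{y_v}{y_v^2+|x_v|^2}\Big)^{d_v}.
\end{equation}

A cuspidal representation $\pi$ is \emph{spherical} if it is unramified at the finite places and has a nonzero vector fixed by $\mathrm{PSO}(2)$ or $\mathrm{PU}(2)$ at each infinite place. Its spherical vector $\phi_\pi$ transforms under $K$ by a sign character that depends only on the archimedean components. Put $\Lambda_j=(\fb_j\fd)^{-1}$, and $\fn_\xi=\xi\fb_j\fd$ for $\xi\in\Lambda_j$. We normalize $\phi_\pi$ so that
\begin{equation}\label{e:Fourier}
\phi_\pi(g_j(x,y))=\sum_{0\ne\xi\in\Lambda_j}\frac{\lambda_\pi(\fn_\xi)}{\sqrt{N\fn_\xi}}\,W(\xi y)\,e(\tr\xi x).
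\end{equation}
Here $\lambda_\pi(\fn)$ is real and $O(\sqrt{N\fn})$. The function $W=\prod_{v\mid\infty}W_v$ depends only on the archimedean components, and
\[
|W_v(y)|=c_v|y|^{d_v/2}\,|K_{id_vt_v}(2\pi d_v|y|)|,\qquad\int_0^\infty|W_v(y)|^2\,\frac{dy}y=1.
\]

Suppose that $1\le t_v\le t$. Then $c_v\asymp|\Gamma(\frac{d_v}2+id_vt_v)|^{-1}\ll e^{\pi d_vt_v/2}$. For $r\ge1$, the Mellin--Barnes integral and Stirling's formula give $x^{d_v/2}K_{ir}(x)\ll re^{-\pi r/2}$. Also $|K_{ir}(x)|\le K_0(x)\ll e^{-x}$ for $x\ge1$. Hence
\begin{equation}\label{e:W}
W_v(y)\ll t\quad\text{for all }y,\qquad W_v(y)\ll e^{-|y|}\quad\text{for }|y|\ge t.
\end{equation}

\begin{lemma}\label{lem:inputs}
If $\pi$ is spherical and $1\le t_v\le t$ for all $v\mid\infty$, then
\[
\|\phi_\pi\|_2^2\gg\frac1{\log t},\qquad\sum_{N\fp\le t^{2d}}\frac{\lambda_\pi(\fp)^4}{N\fp}\ll\log t.
\]
\end{lemma}

\begin{proof}
By Rankin--Selberg unfolding, $\|\phi_\pi\|_2^2$ is a constant times the residue at $s=1$ of $\zeta_F(s)L(s,\sym^2\pi)$, a Dirichlet series with nonnegative coefficients. The isobaric constituents of $\sym^2\pi$ are cuspidal on $\GL_2$ or $\GL_3$, or belong to the finite set of nontrivial quadratic characters unramified at all finite places. Cuspidal $L$-functions on $\GL_2$ and $\GL_3$ have no Siegel zeros \cite{HR,Ban}. So the series has no zero in an interval $(1-c/\log t,1)$. Together with the convexity bound, this implies that its residue is $\gg1/\log t$, by \cite[Proposition 1.1]{HL}.

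Next let $\Pi=1\boxplus\sym^2\pi$. The series $-\frac{L'}L(s,\Pi\times\Pi)$ has nonnegative coefficients, and its coefficient at $\fp$ is $\lambda_\pi(\fp)^4\log N\fp$. In the Hadamard formula for this series at $s=1+1/\log t$ \cite[Theorem 5.6]{IK}, the zeros contribute a nonpositive amount, while the poles and gamma factors contribute $O(\log t)$. This gives the second bound.
\end{proof}

\section{Bounding the dimension of a joint eigenspace}

Fix $\alpha>1$. Let $Z=(\log T)^\alpha$, and let $P$ be the number of primes below $Z$, so that $P=Z^{1-o(1)}$. In this section $p$ runs over these primes, and a unit vector is a real vector $(x_p)$ with $\sum_px_p^2=1$.

\subsection{Large values from the Kuznetsov formula}

\begin{proposition}\label{prop:moment}
Let $r\in\{1,2\}$ and let $(x_p)$ be a unit vector. Then, uniformly in $(x_p)$,
\begin{equation}\label{e:single}
\#\Big\{\phi\in\cA(T):\Big(\sum_px_p\lambda_\phi(p^r)\Big)^2\ge\frac P4\Big\}\ll T^{\frac{r\alpha}{(r+2)\alpha-2}+\eps}.
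\end{equation}
Moreover,
\begin{equation}\label{e:pairs}
\#\Big\{(\phi_1,\phi_2)\in\cA(T)^2:\sum_p\lambda_{\phi_1}(p)\lambda_{\phi_2}(p)\ge\frac P2\Big\}\ll T^{\frac{2\alpha}{2\alpha-1}+\eps}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\beta>0$ and put $k=\lfloor\beta\log T/\log Z\rfloor$. Then $Z^k$ and $P^k$ are $T^{\beta+o(1)}$, while $k^k=T^{\beta/\alpha+o(1)}$ and $c^k=T^{o(1)}$ for fixed $c>0$.

Call a tuple $\mathbf p=(p_1,\dots,p_{2k})$ \emph{paired} if no prime occurs in it exactly once. By the Hecke relations,
\[
\prod_{l=1}^{2k}\lambda(p_l^r)=\sum_{n\le Z^{2rk}}m_n\lambda(n),
\]
where $m_n\ge0$, and $m_1=0$ unless $\mathbf p$ is paired. Taking $\lambda$ to be the divisor function shows that $\sum m_n\le9^k$. By Lemma \ref{lem:kuz},
\begin{equation}\label{e:tuple}
\Big|\Big\langle\prod_l\lambda(p_l^r)\Big\rangle\Big|\le T^{o(1)}\big(T\cdot1_{\mathbf p\text{ paired}}+T^{r\beta/2}\big).
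\end{equation}
The sum of $\prod_l|x_{p_l}|$ over paired tuples is $(2k)!$ times the coefficient of $z^{2k}$ in $\prod_p(e^{|x_p|z}-|x_p|z)$. Evaluating at $z=\sqrt k$ and using $e^u-u\le e^{u^2}$, we get
\begin{equation}\label{e:paired}
\sum_{\mathbf p\text{ paired}}\prod_l|x_{p_l}|\le(2k)!\,k^{-k}e^k\le T^{\beta/\alpha+o(1)}.
\end{equation}
The same sum over all tuples is at most $P^k$. By positivity, the count in \eqref{e:single} is at most
\[
T^{o(1)}P^{-k}\Big\langle\Big(\sum_px_p\lambda(p^r)\Big)^{2k}\Big\rangle\le T^{o(1)}\big(T^{1-\beta(1-1/\alpha)}+T^{r\beta/2}\big).
\]
The choice $\beta=2\alpha/((r+2)\alpha-2)$ proves \eqref{e:single}.

For \eqref{e:pairs}, integrate $\big(\sum_p\lambda_1(p)\lambda_2(p)\big)^{2k}$ against the product of two copies of the spectral measure. By \eqref{e:paired} with $x_p=P^{-1/2}$, there are at most $P^kT^{\beta/\alpha+o(1)}$ paired tuples. So by \eqref{e:tuple} the count is at most
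\[
T^{o(1)}P^{-2k}\sum_{\mathbf p}\Big\langle\prod_l\lambda(p_l)\Big\rangle^2\le T^{o(1)}\big(T^{2-\beta(1-1/\alpha)}+T^\beta\big).
\]
Now take $\beta=2\alpha/(2\alpha-1)$.
\end{proof}

\subsection{Large values from the functional equation}

\begin{proposition}\label{prop:RS}
Fix $\alpha>2$ and $\kappa\ge1$. Let $\cS\subset\cF_m$ satisfy $\#\cS\ll T^4$ and $C(\pi\times\pi')\ll T^{2\kappa}$ for all $\pi,\pi'\in\cS$. Suppose that for some unit vector $(x_p)$ the sums $v_\pi=\sum_px_p\lambda_\pi(p)$ satisfy $v_\pi^2\ge P/4$ for all $\pi\in\cS$. Then
\[
\#\cS\ll T^{\frac\kappa\alpha+\eps}.
\]
\end{proposition}

We keep these hypotheses throughout the subsection, and assume that $\cS$ is nonempty. With $\|\cdot\|$ the operator norm, put
\[
M(n)=\big(\lambda_{\pi\times\pi'}(n)\big)_{\pi,\pi'\in\cS},\qquad D(N)=\Big\|\sum_{n\le N}M(n)\Big\|.
\]
All entries of $M(1)$ equal $1$, so $D(1)=\#\cS$.

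Let $\mathbf e=(e_q)$ run over the finitely supported families of nonnegative integers indexed by all prime powers $q$. Write $r(q)$ for the exponent of the prime in $q$, and put
\[
n(\mathbf e)=\prod_qq^{e_q},\qquad\mathbf e!=\prod_qe_q!,\qquad
u_{\mathbf e}=\bigg(\prod_q\Big(\frac{a_\pi(q)}{\sqrt{r(q)}}\Big)^{e_q}\bigg)_{\pi\in\cS}\in\R^\cS.
\]
Expanding the exponential in \eqref{e:RS} gives
\begin{equation}\label{e:psd}
M(n)=\sum_{n(\mathbf e)=n}\frac{u_{\mathbf e}u_{\mathbf e}^{\mathsf T}}{\mathbf e!}.
\end{equation}
In particular each $M(n)$ is positive semidefinite, and $D$ is nondecreasing. The first lemma says that $D$ grows quickly.

\begin{lemma}\label{lem:growth}
For $N\ge1$,
\begin{equation}\label{e:step}
D(N)\le\frac{8\log(NZ)}P\,D(NZ).
\end{equation}
Consequently, uniformly for $1\le N'\le N\le T^{\kappa+1}$,
\begin{equation}\label{e:growth}
D(N')\le T^{o(1)}(N'/N)^{1-1/\alpha}D(N).
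\end{equation}
\end{lemma}

\begin{proof}
Choose $z\in\R^\cS$ of length $1$ with $D(N)=\sum_{n(\mathbf e)\le N}(z\cdot u_{\mathbf e})^2/\mathbf e!$. Put $z'_\pi=z_\pi/v_\pi$, so that $|z'|^2\le4/P$. Let $\mathbf e+[p]$ be obtained from $\mathbf e$ by increasing $e_p$ by one. Then
\[
(z\cdot u_{\mathbf e})^2=\Big(\sum_px_p\,z'\cdot u_{\mathbf e+[p]}\Big)^2\le\sum_p(z'\cdot u_{\mathbf e+[p]})^2.
\]
If $\mathbf f=\mathbf e+[p]$, then $1/\mathbf e!=f_p/\mathbf f!$. Therefore
\[
D(N)\le\sum_{n(\mathbf f)\le NZ}\frac{(z'\cdot u_{\mathbf f})^2}{\mathbf f!}\sum_pf_p\le\frac{\log(NZ)}{\log2}\,|z'|^2D(NZ),
\]
which gives \eqref{e:step}. When $NZ\le T^{\kappa+1}$, the factor in \eqref{e:step} is at most $Z^{-1+1/\alpha+o(1)}$. Applying \eqref{e:step} $\lfloor\log(N/N')/\log Z\rfloor$ times, starting at $N'$, gives \eqref{e:growth}.
\end{proof}

The second lemma is a variant of the inequality in \cite[\S4]{Y21}, and its proof follows the same plan.

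\begin{lemma}\label{lem:dual}
Fix $0<\delta<\frac13$ and put $N_1=T^{\kappa-\delta}$. For $T^{\kappa+2\delta}\le X\le T^{\kappa+1}$,
\[
\Big\|\sum_{X<n\le2X}M(n)\Big\|\le T^{o(1)}\Big(X+\sqrt X\max_{1\le N'\le N_1}\frac{D(N')}{\sqrt{N'}}\Big).
\]
\end{lemma}

\begin{proof}
Fix a smooth $\varphi\ge0$, supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$, with Mellin transform $\tilde\varphi$. By positivity it suffices to bound $\sum_n\varphi(n/X)M(n)$. Apply Mellin inversion, move the contour to $\Re s=-3$, and use \eqref{e:FE}. The poles at $s=1$ give a diagonal matrix, of norm at most $XT^{o(1)}$ by \eqref{e:Li}. The remaining matrix has entries
\[
\frac1{2\pi i}\int_{(-3)}\tilde\varphi(s)X^s\gamma_{\pi,\pi'}(s)\sum_{n\ge1}\lambda_{\pi\times\pi'}(n)n^{s-1}\,ds.
\]
In the strip $-A\le\Re s\le\frac12$, the function $\gamma_{\pi,\pi'}(s)$ is holomorphic and is $\ll_A(T^{2\kappa}(1+|s|)^{m^2})^{1/2-\Re s}$, by Stirling's formula. For the terms $n>N_1$ we move to $\Re s=-A$. They contribute
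\[
\ll_AT^\kappa N_1^2\Big(\frac{T^{2\kappa}}{XN_1}\Big)^A\le T^{3\kappa-A\delta}
\]
to each entry. Since $\#\cS\ll T^4$, this is negligible for large $A$.

For the terms $n\le N_1$ we move to $s=\frac12+i\tau$. Positivity, the Cauchy--Schwarz inequality and a dyadic decomposition give
\[
\Big\|\sum_{n\le N_1}M(n)n^{s-1}\Big\|\le\Big\|\sum_{n\le N_1}\frac{M(n)}{\sqrt n}\Big\|\ll\log T\max_{1\le N'\le N_1}\frac{D(N')}{\sqrt{N'}}.
\]
Since $\tilde\varphi$ decays rapidly, it remains to show that entrywise multiplication by $\gamma_{\pi,\pi'}(\frac12+i\tau)$ increases operator norms by a factor of at most $((1+|\tau|)\log T)^{O(1)}$.

Let $\vartheta(u)=\arg\Gamma_\R(\frac12+iu)$, with $\vartheta(0)=0$. Then $\vartheta'$ is even and $\vartheta''(u)\ll(1+|u|)^{-1}$. In \eqref{e:FE}, pair the index $(a,b)$ with $(m+1-a,m+1-b)$. When $m=3$ one index is unpaired. It has $\nu_{ab}=0$ and gives a scalar of modulus one. Each pair gives a factor $g(\nu_{ab})$, where
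\[
g(\nu)=e^{-2i\vartheta(\tau+\nu)-2i\vartheta(\tau-\nu)},\qquad
|g'(\nu)|=2|\vartheta'(\nu+\tau)-\vartheta'(\nu-\tau)|\ll\frac{(1+|\tau|)^2}{1+|\nu|}.
\]
In the range $|\nu|\ll T^{2\kappa}$, split $g$ into $O(\log T)$ smooth dyadic pieces $g_l$. Each satisfies
\[
\|\hat g_l\|_1\ll\big(\|g_l\|_2\|g_l'\|_2\big)^{1/2}\ll1+|\tau|.
\]
Thus $g(\nu_{ab})=\int G(u)e(u\mu_a(\pi))e(u\mu_b(\pi'))\,du$ with $\|G\|_1\ll(1+|\tau|)\log T$. Entrywise multiplication by $e(u\mu_a(\pi))e(u\mu_b(\pi'))$ is multiplication on both sides by unitary diagonal matrices, and it preserves the norm. Since there are at most eight pairs, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:RS}]
Let $N=T^{\kappa+3\delta}$. By \eqref{e:step}, $D(N/Z)\le\frac12D(N)$, and so $D(N)\le2\|\sum_{N/Z<n\le N}M(n)\|$. Cover this range by dyadic intervals, and apply Lemma \ref{lem:dual} followed by \eqref{e:growth}. Since $\frac12-\frac1\alpha>0$, we obtain
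\[
D(N)\le T^{o(1)}\Big(N+(N_1/N)^{\frac12-\frac1\alpha}D(N)\Big).
\]
As $N_1/N=T^{-4\delta}$, the last term can be absorbed into the left side. Hence $D(N)\le NT^{o(1)}$. By \eqref{e:growth} with $N'=1$,
\[
\#\cS=D(1)\le T^{o(1)}N^{1/\alpha}.
\]
Since $\delta$ is arbitrarily small, the proposition follows.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:linnik} and \ref{thm:refined}}

For forms in $\cA(T)$, the three constructions of \S\ref{ss:RS} give the following parameters. Every $\nu_{ab}$ is $O(T)$, so the conductor hypothesis of Proposition \ref{prop:RS} holds with the value of $\kappa$ shown.
\[
\begin{array}{c|c|c|c|c}
\pi&\lambda_\pi(p)&\mu_a(\pi)&\text{bounded }\nu_{ab}&\kappa\\\hline
\phi&\lambda_\phi(p)&\pm t_\phi&2\text{ of }4&1\\
\sym^2\phi&\lambda_\phi(p^2)&0,\ \pm2t_\phi&3\text{ of }9&3\\
\phi_1\boxtimes\phi_2&\lambda_{\phi_1}(p)\lambda_{\phi_2}(p)&\pm t_{\phi_1}\pm t_{\phi_2}&6\text{ of }16&5
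\end{array}
\]
For $1<\alpha\le2$, the minima defining $\theta$ and $\theta_0$ are attained by their first entries. So Proposition \ref{prop:RS} is needed only for $\alpha>2$.

If $\phi$ is degenerate, then $\sum_p\lambda_\phi(p^2)<-P/2$. Take $x_p=P^{-1/2}$, and apply \eqref{e:single} with $r=2$ and Proposition \ref{prop:RS} to the symmetric squares. This shows that there are $O(T^{\theta(\alpha)+\eps})$ degenerate forms, which is Theorem \ref{thm:refined}(1).

Next let $\phi$ be nondegenerate, with $|\lambda_\phi(p)-c_p|\le\frac12$ for all $p$. The vector $(\lambda_\phi(p))$ has squared length at least $P/2$, and its squared distance from $c=(c_p)$ is at most $P/4$. Hence $c\ne0$, and with $x=c/|c|$ Pythagoras' theorem gives $(\sum_px_p\lambda_\phi(p))^2\ge P/4$. By \eqref{e:single} with $r=1$ and Proposition \ref{prop:RS} with $\kappa=1$, there are $O(T^{\theta_0(\alpha)+\eps})$ such forms. This proves Theorem \ref{thm:refined}(2). Since $\theta_0\le\theta$, it also completes the proof of Theorem \ref{thm:linnik}.

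Two forms in the same nondegenerate eigenspace satisfy $\sum_p\lambda_{\phi_1}(p)\lambda_{\phi_2}(p)\ge P/2$. So \eqref{e:pairs} bounds the nondegenerate terms of $\sum_V(\dim V)^2$. By (1), the degenerate terms contribute $O(T^{2\theta(\alpha)+\eps})$. This proves (3).

Part (4) is trivial for $\alpha\le2$. For $\alpha>2$, apply Proposition \ref{prop:RS} with $x_p=P^{-1/2}$ to the representations $\phi_1\boxtimes\phi_2$, where $\phi_1\ne\phi_2$ lie in a common nondegenerate eigenspace. There are $O(T^{5/\alpha+\eps})$ such pairs in total, and (1) accounts for the degenerate forms. \qed

\begin{remark}
For the set of all forms with $t_\phi\le T$, the first two constructions satisfy the conductor hypothesis with $\kappa=2$ and $\kappa=4$. So the bound $O(T^{4/\alpha+\eps})$, proved in \cite{JL} for the interval $[T,T+1]$, holds for the whole interval $[0,T]$. For $\alpha>2$ this follows from the argument above, and for $\alpha\le2$ it is trivial.
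\end{remark}

\section{Effective multiplicity one}\label{s:mult}

We begin with the uncertainty principle. On $\Z^d$ and $\R^d$, $|\cdot|$ denotes the maximum norm.

\begin{lemma}\label{lem:UP}
Let $\delta>0$, and let $k,r,\ell$ be positive integers, with $\ell$ sufficiently large in terms of $d$ and
\[
(k+d+1)\log\ell\le r\le\delta\ell.
\]
Let $\cE\subset\Z^d$ be finite, and let $\cE^*$ be the set of its points that have at least $k$ other points of $\cE$ within distance $\ell$. Suppose that $b$ is supported on $\cE$, and that $|\sum_\xi b(\xi)e(\xi\cdot\omega)|\le\eta$ for $|\omega|\le\delta$. Then
\[
\|b\|_2\le2\|b1_{\cE^*}\|_2+2\eta\ell^k\sqrt{\#\cE}.
\]
\end{lemma}

\begin{proof}
Let $\xi\in\cE\setminus\cE^*$. The set $\mathcal H$ of $h'$ with $0<|h'|\le\ell$ and $\xi+h'\in\cE$ has fewer than $k$ elements. For each $h'\in\mathcal H$ choose an index $i(h')$ with $h'_{i(h')}\ne0$, and define
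\[
g(h)=\prod_{i=1}^d\Big(\frac{\sin(\pi\delta h_i/r)}{\pi\delta h_i/r}\Big)^r
\prod_{h'\in\mathcal H}\frac{\sin\big(\frac\pi{2\ell}(h'_{i(h')}-h_{i(h')})\big)}{\sin\big(\frac\pi{2\ell}h'_{i(h')}\big)}.
\]
Then $g(0)=1$ and $g$ vanishes on $\mathcal H$.

The first product is the Fourier transform of a probability measure on $|\omega|\le\delta/2$. Each factor of the second is the Fourier transform of a measure on $|\omega|\le1/(4\ell)$ with total variation at most $\ell$, because its denominator has modulus at least $1/\ell$. Since $k\le\delta\ell$, the function $g$ is the Fourier transform of a measure on $|\omega|\le\delta$ with total variation at most $\ell^k$. Hence
\[
\Big|\sum_hb(\xi+h)g(h)\Big|\le\eta\ell^k.
\]
The terms with $0<|h|\le\ell$ vanish. For $|h|>\ell$ we have $|g(h)|\le G(h):=\ell^k(\ell/(\pi|h|))^r$. Thus
\[
|b(\xi)|\le\eta\ell^k+\sum_{|h|>\ell}G(h)|b(\xi+h)|.
\]
The majorant $G$ does not depend on $\xi$, and $\sum_{|h|>\ell}G(h)\ll_d\ell^{k+d}\pi^{-r}\le1/\ell$. So this sum is at most $\frac12$. Minkowski's inequality now gives $\|b1_{\cE\setminus\cE^*}\|_2\le\frac12\|b\|_2+\eta\ell^k\sqrt{\#\cE}$, and the lemma follows.
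\end{proof}

Put $\cL=\log t$ and $\cL_2=\log\log t$. Choose a basis of each lattice $\Lambda_j$ to identify it with $\Z^d$. The next lemma shows that clusters of elements without medium-sized prime factors are rare.

\begin{lemma}\label{lem:sieve}
Let $X\ge t$, and let $k,\ell$ be positive integers with $k\ll\cL_2$ and $\ell^d\le\cL$. Let $\cE$ be a set of nonzero $\xi\in\Lambda_j$ such that $|\xi|\le X$ and $N\fn_\xi$ has no prime factor in $(\cL^3,t^{1/2}]$. Then, with $\cE^*$ as in Lemma \ref{lem:UP} and a constant $c=c(F)$,
\[
\#\cE^*\ll X^d\Big(\Big(\frac{c\,\ell^d\cL_2}{\cL}\Big)^k+t^{-1/2}\Big).
\]
\end{lemma}

\begin{proof}
Fix distinct $h_1,\dots,h_k\in\Lambda_j$ with $|h_i|\le\ell$. We count the $\xi$ with $|\xi|\le X$ for which every $\xi+h_i$ lies in $\cE$. Let $z=t^{1/(40dk)}$, and let $p$ run over the rational primes in $(\cL^3,z]$.

For each prime ideal $\fq\mid p$, the element $\xi$ avoids the classes $-h_i$ modulo $\fq\Lambda_j$. These classes are distinct, because $0<N\fn_{h_i-h_{i'}}\ll\cL$ for $i\ne i'$. So $\xi$ avoids a union of classes modulo $p\Lambda_j$ of density
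\[
\varrho(p)=1-\prod_{\fq\mid p}\Big(1-\frac k{N\fq}\Big)\le\frac{dk}p.
\]
For $q\le X$, a union of classes modulo $q\Lambda_j$ contains its expected number of points with $|\xi|\le X$, up to an error $O(qX^{d-1})$. Selberg's sieve \cite[Chapter 6]{IK}, with weights supported on $q\le t^{1/10}$, therefore bounds our count by
\[
O\big(X^d/J+t^{2/5}X^{d-1}\big),\qquad J=\sum_{q\le t^{1/10}}\ \prod_{p\mid q}\frac{\varrho(p)}{1-\varrho(p)},
\]
where $q$ runs over squarefree products of the sifting primes.

Form a random $q$ by including each $p$ independently with probability $\varrho(p)$. Then $J\prod_p(1-\varrho(p))$ is the probability that $q\le t^{1/10}$. The mean of $\log q$ is at most $2dk\log z=\cL/20$, so this probability is at least $\frac12$. By Mertens' theorem for $F$,
\[
\frac1J\le2\exp\Big(-k\sum_p\sum_{\fq\mid p}\frac1{N\fq}\Big)\le2\Big(\frac{c'k\cL_2}{\cL}\Big)^k.
\]
There are at most $(e3^d\ell^d/k)^k$ sets $\{h_1,\dots,h_k\}$, and this number is at most $t^{o(1)}$. Summing over them proves the lemma.
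\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multoneF}]
Define $Y$ by
\[
Y^d=\frac{\cL}{C\cL_2^{2d+1}},
\]
so that the Hecke eigenvalues agree for $N\fp\le(t/Y)^d$. The constant $C\ge1$ is chosen below. No other constant depends on $C$, provided that $t$ is large in terms of $C$.

Suppose that $\pi_1\not\cong\pi_2$, and put $f=\phi_{\pi_1}-\phi_{\pi_2}$. Then $|f|$ is a function on $\X_F$. By orthogonality and Lemma \ref{lem:inputs},
\begin{equation}\label{e:lower}
\|f\|_2^2\gg\cL^{-1}.
\end{equation}
Put $\rho(\fn)=\lambda_{\pi_1}(\fn)-\lambda_{\pi_2}(\fn)$. By \eqref{e:Fourier},
\[
f(g_j(x,y))=\sum_{0\ne\xi\in\Lambda_j}b_{j,y}(\xi)e(\tr\xi x),\qquad b_{j,y}(\xi)=\frac{\rho(\fn_\xi)}{\sqrt{N\fn_\xi}}W(\xi y).
\]
By the Hecke relations, $\rho(\fn)=0$ unless $\fn$ has a prime factor of norm greater than $(t/Y)^d$.

\smallskip
\emph{Step 1: decay in the cusp.} Let $u=\min_vy_v$, and suppose that $u\ge1/t$. For each $\xi$, some $v$ has $|\xi_vy_v|\gg|\xi|u$. So if $c_1$ is large and $|\xi|>c_1t/u$, then \eqref{e:W} gives $b_{j,y}(\xi)\ll t^de^{-c_0|\xi|u}$, with $c_0>0$ independent of $c_1$. Summing over the lattice, and increasing $c_1$ if necessary, we get
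\begin{equation}\label{e:tail}
\sum_{|\xi|>c_1t/u}|b_{j,y}(\xi)|\ll e^{-t}.
\end{equation}
Also $b_{j,y}(\xi)=0$ unless $|\xi|\gg t/Y$. By \eqref{e:red} and \eqref{e:tail}, there is a constant $c_2$ such that
\begin{equation}\label{e:cusp}
f(g)\ll e^{-t}\qquad\text{whenever }H(g)\ge c_2Y^d.
\end{equation}

\smallskip
\emph{Step 2: passage to a low strip.} Let $\delta=c_3/Y$, where $c_3\le1$ is a small constant. Consider a point of $\X_F$ with no representative of height at least $c_2Y^d$. It has a representative $g_j(x,y)$ with all $y_v\asymp u$, where $1\ll u\ll Y$. Put $R=\sqrt{u/\delta}$. Then $R$ is large and $R\gg u$. After translating $x$ by $\fb_j$, we may assume that $x_v=R+O(1)$ for every $v$. By \eqref{e:height},
\[
H(wg_j(x,y))\asymp(u/R^2)^d=\delta^d.
\]
By \eqref{e:red}, the point therefore has a representative $g_{j'}(x',y')$ with $y'$ in
\[
\cY=\{y:\ \delta/c_4\le y_v\le c_4\delta\text{ for all }v\mid\infty\},
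\]
where $c_4$ does not depend on $c_3$. We use \eqref{e:cusp} at the remaining points of $\X_F$, which has finite volume. Parseval's identity on $F_\infty/\fb_j$ then gives
\begin{equation}\label{e:strip}
\|f\|_2^2\ll e^{-2t}+Y^d\sum_j\int_\cY\|b_{j,y}\|_2^2\,d^\times y.
\end{equation}

Write $\tr\xi x=\xi\cdot\omega$ in the coordinates of $\Lambda_j$. If $y\in\cY$ and $|\omega|\le\delta$, then every $x_v$ is $O(\delta)$, and \eqref{e:height} gives $H(wg_j(x,y))\gg\delta^{-d}$. Fix $c_3$ so small that this height is at least $c_2Y^d$. Put $X=c_1c_4t/\delta\asymp tY$ and
\[
\cE_j=\{\xi\in\Lambda_j:\ 0<|\xi|\le X,\ \rho(\fn_\xi)\ne0\}.
\]
Since $f(wg)=f(g)$, the estimates \eqref{e:cusp} and \eqref{e:tail} show that
\begin{equation}\label{e:gap}
\sum_{\xi\in\cE_j}b_{j,y}(\xi)e(\xi\cdot\omega)\ll e^{-t}\qquad(y\in\cY,\ |\omega|\le\delta).
\end{equation}

\smallskip
\emph{Step 3: the mass lies on clusters.} Take
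\[
k=\lceil(d+16)\cL_2\rceil,\qquad r=\lceil(k+d+1)\cL_2\rceil,\qquad\ell=\lceil r/\delta\rceil.
\]
Then $\ell\asymp Y\cL_2^2$, so
\begin{equation}\label{e:ell}
\ell^d\ll\frac{\cL}{C\cL_2}.
\end{equation}
In particular $\ell^d\le\cL$ and $\log\ell\le\cL_2$. By \eqref{e:gap}, Lemma \ref{lem:UP} applies to $b_{j,y}1_{\cE_j}$ with $\eta\ll e^{-t}$, and its error term is $O(e^{-2t/3})$. We insert the result and \eqref{e:tail} into \eqref{e:strip}. Since $\int|W(\xi y)|^2\,d^\times y=1$, and $N\fn_\xi>(t/Y)^d$ on $\cE_j$, we obtain
\begin{equation}\label{e:cluster}
\|f\|_2^2\ll e^{-t}+\frac{Y^{2d}}{t^d}\sum_j\sum_{\xi\in\cE_j^*}\rho(\fn_\xi)^2.
\end{equation}

\smallskip
\emph{Step 4: clusters carry little mass.} If $\xi\in\cE_j$, then $N\fn_\xi\ll(tY)^d$. Hence
\[
\fn_\xi=\fm\fp,\qquad N\fp>(t/Y)^d,\qquad N\fm\ll Y^{2d}\le\cL^2.
\]
The rational prime below $\fp$ exceeds $t/Y$, so $\cE_j$ satisfies the hypothesis of Lemma \ref{lem:sieve}. By \eqref{e:ell}, we can fix $C$ so that $c\,\ell^d\cL_2/\cL\le e^{-1}$. Then
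\[
\#\cE_j^*\ll X^d\cL^{-d-16}.
\]

We also have $\rho(\fm\fp)=\lambda_{\pi_1}(\fm)\rho(\fp)$. By the unit theorem, each ideal is of the form $\fn_\xi$ for $O(\cL^{d-1})$ elements $\xi$ with $|\xi|\le X$. Lemma \ref{lem:inputs} therefore gives
\[
\sum_{\xi\in\cE_j}\rho(\fn_\xi)^4\ll\cL^{d-1}\sum_{N\fm\ll\cL^2}(N\fm)^2\sum_{N\fp\ll X^d}\rho(\fp)^4\ll X^d\cL^{d+6}.
\]
By the Cauchy--Schwarz inequality, the inner sum in \eqref{e:cluster} is $O(X^d\cL^{-5})$. Hence
\[
\|f\|_2^2\ll e^{-t}+Y^{3d}\cL^{-5}\ll\cL^{-2}.
\]
For large $t$ this contradicts \eqref{e:lower}.
\end{proof}

\end{document}
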